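\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\FA}{\mathrm{F}\mathcal A}
\newcommand{\FC}{\mathrm{F}\mathcal C}

\title{On fixed point properties of subgroups of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"oller, Paris and Varghese conjectured that every non-trivial subgroup of an Artin group acts on some tree with a hyperbolic element. We disprove this. For Artin groups with labels $2$ and $3$ we determine exactly when the kernel of the degree map has Serre's property $\FA$; the smallest example is the commutator subgroup of the braid group on five strands. An Artin group of FC-type without parabolic subgroups of type $\mathsf H_3$ satisfies the conjecture if and only if all finite subgroups of its Coxeter group are solvable. The companion conjecture on ${\rm CAT}(0)$ cube complexes holds in FC-type, but fails if the dimension of the complexes is bounded in advance.

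\medskip
\noindent{\bf 2010 Mathematics Subject Classification.} Primary: 20F36; Secondary: 20E08, 20F65.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about Artin groups comes from their actions on trees and on ${\rm CAT}(0)$ complexes. Let $\Gamma$ be a finite simplicial graph in which each edge $\{s,t\}$ carries an integer label $m(s,t)\ge 2$. Its \emph{Artin group} is
$$A_\Gamma:=\langle V(\Gamma)\mid \underbrace{sts\cdots}_{m(s,t)}=\underbrace{tst\cdots}_{m(s,t)}\ \text{ for }\{s,t\}\in E(\Gamma)\rangle\,.$$
We are concerned with the subgroups of $A_\Gamma$ that such actions cannot detect.

\subsection{Actions on trees}

A group has \emph{property} $\FA$ if it fixes a vertex in each of its simplicial actions on a tree without inversion. It has \emph{property} $\FA'$ if, in each such action, every single element fixes a vertex. M\"oller, Paris and Varghese used the second property in their work on automatic continuity and made the following conjecture \cite[Section 1.2]{MPV}.

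\begin{conjecture}
The only $\FA'$-subgroup of an Artin group is the trivial one.
\end{conjecture}

They proved it for right-angled Artin groups. They also reduced it to complete graphs, provided that intersections of parabolic subgroups are parabolic. That hypothesis has recently been established for all Artin groups \cite{OpenAI}, so only complete graphs remained. We show that the conjecture fails there.

Let $K_\Gamma$ be the kernel of the \emph{degree map} $\deg\colon A_\Gamma\to\Z$, which sends every generator to $1$. Let $\Gamma_k$ be the graph formed by all vertices of $\Gamma$ and the edges labeled $k$.

\begin{theorem}\label{main}
Suppose that $\Gamma$ has at least two vertices and that all its labels are $2$ or $3$. The following are equivalent.
\begin{enumerate}
\item The graph $\Gamma$ is complete, and both $\Gamma_2$ and $\Gamma_3$ are connected.
\item The group $K_\Gamma$ is finitely generated and fixes a point in every isometric action on an $\R$-tree.
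\item The group $K_\Gamma$ has property $\FA'$.
\end{enumerate}
If these conditions hold, then $K_\Gamma$ is infinite and equals $[A_\Gamma,A_\Gamma]$.
\end{theorem}

Condition (1) says that the Coxeter diagram is simply laced and that it and its complement are both connected. It holds for the types $\mathsf A_n$ and $\widetilde{\mathsf A}_n$ with $n\geq4$, for $\mathsf D_n$ and $\widetilde{\mathsf D}_n$ with $n\ge5$, and for all types $\mathsf E_n$ and $\widetilde{\mathsf E}_n$.

The proof rests on two observations about commuting generators $s,t$. The elements $st^{-1}$ generate $K_\Gamma$. Moreover, each of them is centralized by an element of degree one, so its conjugates in $A_\Gamma$ are already conjugate in $K_\Gamma$ and have equal translation lengths. The same method applies to type $\mathsf H_4$.

\begin{corollary}\label{cor}
An Artin group with a standard parabolic subgroup of type $\mathsf A_4$ or $\mathsf H_4$ contains an infinite finitely generated subgroup with property $\FA$. In particular, the conjecture fails for every braid group on at least five strands.
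\end{corollary}

In FC-type we can say precisely what remains of the conjecture, apart from one diagram.

\begin{theorem}\label{FCtype}
Let $A_\Gamma$ be of FC-type, without standard parabolic subgroups of type $\mathsf H_3$. The following are equivalent.
\begin{enumerate}
\item Every $\FA'$-subgroup of $A_\Gamma$ is trivial.
\item No standard parabolic subgroup of $A_\Gamma$ has type $\mathsf A_4$.
\item Every finite subgroup of the Coxeter group $W_\Gamma$ is solvable.
\end{enumerate}
\end{theorem}

The closest earlier results concern perfectness, which is necessary for property $\FA$ here but does not imply it. Gorin and Lin \cite{GL} showed that the commutator subgroup of the braid group $\Br_n$ is finitely generated and perfect for $n\ge5$. Mulholland and Rolfsen \cite{MR} studied this phenomenon in spherical type, and Wu and Ye \cite{WY} did so for triangle Artin groups, whose splittings they also examined. Deducing property $\FA$ from commuting generators is an idea of Serre \cite{Serre} and of Culler and Vogtmann \cite{CV}. The identities in the proof of Lemma \ref{A3} are classical, see \cite{GL}.

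\subsection{Actions on cube complexes}

A group has \emph{property} $\FC'$ if, in each of its cellular actions on a finite-dimensional ${\rm CAT}(0)$ cube complex, every element fixes a point. A second conjecture in \cite{MPV} asserts that $\FC'$-subgroups of Artin groups are trivial. In FC-type this follows quickly from \cite{MPV} and a theorem of Marin \cite{Marin}.

\begin{proposition}\label{FCprime}
Every $\FC'$-subgroup of an Artin group of FC-type is trivial.
\end{proposition}

However, complexes of bounded dimension do not suffice to detect all subgroups.

\begin{theorem}\label{dim}
Let $d\geq1$ and $n\ge 3d+5$. Every action of $[\Br_n,\Br_n]$ by semi-simple isometries on a complete ${\rm CAT}(0)$ space of covering dimension at most $d$ has a global fixed point. This applies in particular to cellular actions on ${\rm CAT}(0)$ cube complexes of dimension at most $d$.
\end{theorem}

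Here we use the Helly-type method of Farb \cite{Farb} in the form given by Bridson \cite{BridsonDim}.

The scope of this paper is limited. It refutes one conjecture of \cite{MPV} by elementary means and leaves the automatic continuity theorems there intact. It makes no progress on the deeper problems about Artin groups, such as linearity and biautomaticity, and the classification in Theorem \ref{FCtype} is incomplete:

\begin{question}
Does the Artin group of type $\mathsf H_3$ have a non-trivial $\FA'$-subgroup?
\end{question}

\section{Edge-labeled graphs and their groups}

We fix notation, state the results that we quote, and find generators for $K_\Gamma$.

\subsection{Coxeter and Artin groups}

Imposing $s^2=1$ on all generators of $A_\Gamma$ gives the \emph{Coxeter group} $W_\Gamma$. We write $\theta\colon A_\Gamma\to W_\Gamma$ for the quotient map and $CA_\Gamma$ for its kernel, the \emph{colored Artin group}.

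For $X\subset V(\Gamma)$, the \emph{standard parabolic subgroup} $A_X:=\langle X\rangle$ is the Artin group of the subgraph induced on $X$ \cite{vdL}. Its conjugates are called \emph{parabolic}, and they are \emph{complete} if that subgraph is complete. The group $A_\Gamma$ is of \emph{spherical type} if $W_\Gamma$ is finite, and of \emph{FC-type} if all its complete parabolic subgroups are of spherical type. Artin groups of spherical type are torsion-free \cite{Deligne}.

The next statement combines \cite[Propositions 1.3 and 1.8]{MPV} with \cite[Theorem 1.1]{OpenAI}. It is needed only for Theorem \ref{FCtype} and Proposition \ref{FCprime}.

\begin{proposition}\label{reduction}
A subgroup of an Artin group that has property $\FA'$ or $\FC'$ lies in a complete parabolic subgroup.
\end{proposition}

\begin{lemma}\label{indicable}
If $A_\Gamma$ is of spherical type, then every non-trivial subgroup $H$ of $CA_\Gamma$ maps onto $\Z$.
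\end{lemma}

\begin{proof}
The group $CA_\Gamma$ is finitely generated, and it is residually torsion-free nilpotent by \cite{Marin}. Hence $H$ has a non-trivial quotient that is finitely generated, torsion-free and nilpotent. Such a group maps onto $\Z$.
\end{proof}

\subsection{The kernel of the degree map}

Two generators joined by an edge with odd label are conjugate. So $K_\Gamma=[A_\Gamma,A_\Gamma]$ whenever these edges connect $V(\Gamma)$.

\begin{lemma}\label{generation}
Suppose that $\Gamma_2$ is connected, and let $s_0\in V(\Gamma)$. Then $K_\Gamma$ is generated by the elements $ss_0^{-1}$ with $s\in V(\Gamma)$.
\end{lemma}

\begin{proof}
Let $L$ be the subgroup generated by the elements $st^{-1}=t^{-1}s$ with $m(s,t)=2$. Multiplying these along a path in $\Gamma_2$ shows that $vw^{-1}$ and $v^{-1}w$ lie in $L$ for all $v,w\in V(\Gamma)$. Thus $L$ is also the subgroup generated by the elements $ss_0^{-1}$.

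Let $m(s,t)=2$, $v\in V(\Gamma)$ and $\varepsilon=\pm1$. Since $s$ commutes with $st^{-1}$, we have
$$v^{\varepsilon}(st^{-1})v^{-\varepsilon}=(v^\varepsilon s^{-\varepsilon})(st^{-1})(v^\varepsilon s^{-\varepsilon})^{-1}\in L\,.$$
Hence $L$ is normal. The quotient $A_\Gamma/L$ is generated by the image of $s_0$, and $L\subset K_\Gamma$. Therefore $L=K_\Gamma$.
\end{proof}

\section{Artin groups and trees}

An isometry $g$ of an $\R$-tree is \emph{elliptic} if it fixes a point. Otherwise it is \emph{hyperbolic} and translates along an axis by an amount $|g|>0$. We put $|g|=0$ for elliptic $g$. We use three standard facts, see \cite[Section 1]{CM} and \cite[I.6.5]{Serre}.
\begin{enumerate}
\item[(T1)] If $g$ and $h$ are elliptic and have no common fixed point, then $gh$ is hyperbolic. Finitely many elliptic isometries with pairwise common fixed points have a common fixed point.
\item[(T2)] If $g$ and $h$ are hyperbolic, then $\max\{|gh|,|g^{-1}h|\}\ge|g|+|h|$.
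\item[(T3)] An elliptic isometry that commutes with a hyperbolic one fixes the axis of the latter pointwise.
\end{enumerate}

\subsection{Elliptic differences of generators}

In this subsection the labels of $\Gamma$ are arbitrary. For $s,t\in V(\Gamma)$ we write $s\approx t$ if $st^{-1}$ is elliptic in every isometric action of $K_\Gamma$ on an $\R$-tree. This relation is reflexive and symmetric. Conjugation by an element of $A_\Gamma$ is an automorphism of $K_\Gamma$. So if such a conjugation takes the pair $(s,t)$ to a pair of generators $(s',t')$, then $s\approx t$ if and only if $s'\approx t'$.

\begin{proposition}\label{criterion}
Suppose that $\Gamma_2$ is connected and that $s\approx t$ for all $s,t\in V(\Gamma)$. Then $K_\Gamma$ is finitely generated and fixes a point in every isometric action on an $\R$-tree.
\end{proposition}

\begin{proof}
By Lemma \ref{generation} the elements $g_s:=ss_0^{-1}$ generate $K_\Gamma$. They are elliptic, and so are the products $g_sg_t^{-1}=st^{-1}$. Now apply (T1).
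\end{proof}

We call $(s,t,u)$ a \emph{chain} if $m(s,t)=m(t,u)=3$ and $m(s,u)=2$. Chains provide the first instances of the relation $\approx$.

\begin{lemma}\label{A3}
If $(s,t,u)$ is a chain, then $s\approx u$.
\end{lemma}

\begin{proof}
Put $a:=us^{-1}$ and $b:=tat^{-1}$. The relations $s^{-1}t^{-1}s^{-1}=t^{-1}s^{-1}t^{-1}$ and $tut^{-1}=u^{-1}tu$ give
$$sbs^{-1}=stu\,s^{-1}t^{-1}s^{-1}=s\,(tut^{-1})\,s^{-1}t^{-1}=(su^{-1})(tus^{-1}t^{-1})=a^{-1}b\,.$$
Since $s$ commutes with $a$, it follows that $s^{-1}bs=ab$. Hence $b$, $ab$ and $a^{-1}b$ are conjugate to $a$ in $A_\Gamma$.

They are even conjugate to $a$ in $K_\Gamma$, because a conjugating element $g$ can be replaced by $gs^{-\deg g}$. So in any action of $K_\Gamma$ on an $\R$-tree the four elements have the same translation length $\tau$. If $\tau>0$, then (T2) gives $\tau\ge2\tau$, which is absurd. Thus $a$ is elliptic.
\end{proof}

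The next two lemmas spread the relation through the graph.

\begin{lemma}\label{moves}\
\begin{enumerate}
\item Suppose that $m(s,t)$ is odd and $m(s,u)=m(t,u)=2$. Then $s\approx u$ if and only if $t\approx u$.
\item Suppose that $(s,t,u)$ is a chain. Then $s\approx t$ if and only if $t\approx u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), conjugation by the alternating product $sts\cdots$ of length $m(s,t)$ takes $(s,u)$ to $(t,u)$. In (2), conjugation by $stu$ takes $(s,t)$ to $(t,u)$.
\end{proof}

\begin{lemma}\label{common}
Let $\{s,t\}$ be an edge of $\Gamma$, and suppose that $m(s,u)=m(t,u)=2$. If $s\approx u$ and $t\approx u$, then $s\approx t$.
\end{lemma}

\begin{proof}
Let $K_\Gamma$ act on an $\R$-tree. The elements $g:=su^{-1}$ and $h:=tu^{-1}$ are elliptic and satisfy the Artin relation of length $m:=m(s,t)$. Therefore $z:=(gh)^m$ commutes with $g$ and $h$.

Assume that $g$ and $h$ have no common fixed point. Then $z$ is hyperbolic by (T1), and both $g$ and $h$ fix its axis by (T3). This is a contradiction. So $g$ and $h$ have a common fixed point, and $st^{-1}=gh^{-1}$ fixes it.
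\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). By Proposition \ref{criterion}, condition (2) follows once we show that $s\approx t$ for all distinct vertices $s,t$.

\bigskip\noindent
{\it Case 1:} $m(s,t)=2$.
Take a shortest path $s=v_0,v_1,\dots,v_r=t$ in $\Gamma_3$. Then $r\ge2$, and non-consecutive vertices of the path are joined by an edge labeled $2$. In particular $(v_{r-2},v_{r-1},t)$ is a chain, so $v_{r-2}\approx t$ by Lemma \ref{A3}.

For $i\le r-3$, both $v_i$ and $v_{i+1}$ commute with $t$. By Lemma \ref{moves}(1), $v_{i+1}\approx t$ implies $v_i\approx t$. Descending induction gives $s\approx t$.

\bigskip\noindent
{\it Case 2:} $m(s,t)=3$.
Take a shortest path $s=w_0,w_1,\dots,w_r=t$ in $\Gamma_2$. Then $r\ge2$, and non-consecutive vertices of the path are joined by an edge labeled $3$. Both $w_{r-2}$ and $t$ commute with $w_{r-1}$, so $w_{r-2}\approx t$ by Case 1 and Lemma \ref{common}.

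For $i\le r-3$, the triple $(w_i,t,w_{i+1})$ is a chain. By Lemma \ref{moves}(2), $w_{i+1}\approx t$ implies $w_i\approx t$. Again we obtain $s\approx t$.

\bigskip
This proves (2), and (2) clearly implies (3). Now assume that (1) fails. In each of the three possible situations we find an action on a simplicial tree, without inversion, in which some element of $K_\Gamma$ is hyperbolic. Write $V:=V(\Gamma)$.

If two vertices $s,t$ are not adjacent, then
$$A_\Gamma=A_{V\setminus\{t\}}*_{A_{V\setminus\{s,t\}}}A_{V\setminus\{s\}}\,.$$
The element $st^{-1}$ is cyclically reduced of length two, so it is hyperbolic on the Bass--Serre tree.

If $\Gamma$ is complete and $\Gamma_3$ is disconnected, then $V=V_1\sqcup V_2$ with $V_1,V_2$ non-empty and all edges between them labeled $2$. Sending $V_1$ to $1$ and $V_2$ to $0$ defines a homomorphism that maps $K_\Gamma$ onto $\Z$. This gives an action on a line by translations.

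If $\Gamma$ is complete and $\Gamma_2$ is disconnected, there is such a partition with all edges between the parts labeled $3$. Sending $V_i$ to $\sigma_i$ defines a homomorphism $A_\Gamma\to\Br_3$, and the image of $K_\Gamma$ contains $\sigma_1\sigma_2^{-1}$. The central quotient of $\Br_3$ is $\langle x,y\mid x^2,y^3\rangle$, where $x=\sigma_1\sigma_2\sigma_1$ and $y=\sigma_1\sigma_2$. There $\sigma_1\sigma_2^{-1}$ becomes $y^{-1}xyx$, which is hyperbolic on the Bass--Serre tree.

So (3) implies (1). Finally, under (1) the graph $\Gamma_3$ is connected, whence $K_\Gamma=[A_\Gamma,A_\Gamma]$. This group contains the commutator subgroup of a copy of $\Br_3$ and is therefore infinite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In type $\mathsf A_4$ both $\Gamma_2$ and $\Gamma_3$ are paths on four vertices, so Theorem \ref{main} applies.

In type $\mathsf H_4$ the generators $v_1,\dots,v_4$ satisfy $m(v_1,v_2)=5$ and $m(v_2,v_3)=m(v_3,v_4)=3$, and the other pairs commute. Again $\Gamma_2$ is connected. Lemma \ref{A3} gives $v_2\approx v_4$. Lemma \ref{moves}(1) then gives $v_1\approx v_4$ and $v_1\approx v_3$. Lemma \ref{common} gives $v_1\approx v_2$, using $v_4$, and $v_3\approx v_4$, using $v_1$. Lastly $v_2\approx v_3$ by Lemma \ref{moves}(2). Proposition \ref{criterion} now applies to the infinite group $K_\Gamma$.
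\end{proof}

\subsection{Artin groups of FC-type}

Let $\mathcal N$ be the class of groups whose only $\FA'$-subgroup is trivial. It contains the free groups, since they act freely on trees, and it is closed under taking subgroups. Property $\FA'$ passes to quotients, so $\mathcal N$ is also closed under extensions. By Lemma \ref{indicable} it contains the colored Artin groups of spherical type.

\begin{lemma}\label{solvable}
The Artin groups of types $\mathsf A_1$, $\mathsf I_2(m)$, $\mathsf A_3$, $\mathsf B_3$, $\mathsf B_4$, $\mathsf D_4$ and $\mathsf F_4$ belong to $\mathcal N$.
\end{lemma}

\begin{proof}
In rank at most two the kernel of the degree map is free, see for instance \cite{MR}. The Artin groups of types $\mathsf B_n$ and $\mathsf D_n$ are extensions of $\Br_n$ by a free normal subgroup \cite{CP}. Applied to $\mathsf D_3=\mathsf A_3$, this shows that $\Br_4\in\mathcal N$. The types $\mathsf B_3$, $\mathsf B_4$ and $\mathsf D_4$ follow.

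It remains to treat the group $A$ of type $\mathsf F_4$. Its generators $v_1,\dots,v_4$ satisfy $m(v_1,v_2)=m(v_3,v_4)=3$ and $m(v_2,v_3)=4$, and the other pairs commute. There is a homomorphism $p\colon A\to\Br_3\times\Br_3$ that sends $v_1,v_2$ to the generators of the first factor and $v_3,v_4$ to those of the second.

Let the first factor act on $U:=\Z e_1\oplus\Z e_2$ by
$$v_1e_1=e_1,\qquad v_1e_2=e_1+e_2,\qquad v_2e_1=e_1-e_2,\qquad v_2e_2=e_2\,.$$
Let the second factor act by reflections on the root lattice $R:=\Z\alpha_3\oplus\Z\alpha_4$ of type $\mathsf A_2$. Then $A$ acts linearly on $M:=U\otimes R$ through $p$. Put $c:=e_1\otimes\alpha_3$ and define affine maps of $M$ by
$$\varphi(v_3)(x):=v_3x+c,\qquad \varphi(v_i)(x):=v_ix\quad(i\ne3)\,.$$
The three Artin relations involving $v_3$ amount to the identities
$$v_1c=c,\qquad c+v_3v_4c=v_4c,\qquad (1-v_2)^2c=0\,,$$
which all hold. So $\varphi$ is an affine action of $A$.

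On $M/2M$ each generator acts as an involution, so this reduced action factors through the Coxeter group $W$. Its linear part is $\mathrm{GL}_2(\mathbb F_2)\times\mathrm{GL}_2(\mathbb F_2)$, which has order $36$ and acts irreducibly on the tensor product $M/2M$. The commutator of $v_2$ and $v_3$ is the translation by $(v_2-1)c\notin2M$. Hence the image of $W$ contains all $16$ translations and has order $576$. Since $|W|=1152$, the kernel is a normal subgroup of order two. It is therefore the center $\{1,w_0\}$.

Now let $H\subset A$ have property $\FA'$. Then $p(H)=1$, so $\varphi(H)$ consists of translations of $M\cong\Z^4$ and is trivial. Consequently $\theta(H)\subset\{1,w_0\}$.

Let $\Delta$ be the Garside element. It is central in $A$ and maps to $w_0$, so $H\subset CA\cdot\langle\Delta\rangle$. This last group is an extension of $CA/\langle\Delta^2\rangle$ by $\langle\Delta\rangle\cong\Z$. The group $CA$ is the fundamental group of the complement of the complexified reflecting hyperplanes, and the winding number around one hyperplane is a homomorphism $CA\to\Z$ that takes $\Delta^2$ to $1$. Thus $CA/\langle\Delta^2\rangle$ embeds in $CA$ and belongs to $\mathcal N$. We conclude that $H=1$.
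\end{proof}

\begin{proof}[Proof of Theorem \ref{FCtype}]
By Corollary \ref{cor}, (1) implies (2). Also (3) implies (2), since the Coxeter group of type $\mathsf A_4$ is the symmetric group on five letters.

Assume (2). The irreducible spherical diagrams that contain neither $\mathsf A_4$ nor $\mathsf H_3$ are those listed in Lemma \ref{solvable}. So every complete parabolic subgroup of $A_\Gamma$ is a direct product of groups from that list and belongs to $\mathcal N$. Proposition \ref{reduction} gives (1).

The Coxeter groups of the listed types are solvable, and every finite subgroup of $W_\Gamma$ is conjugate into a finite standard parabolic subgroup \cite{Bourbaki}. This gives (3).
\end{proof}

\section{Spaces of higher dimension}

For background on ${\rm CAT}(0)$ spaces see \cite{BH}. Finite-dimensional ${\rm CAT}(0)$ cube complexes are complete, and their cellular isometries are semi-simple \cite{BridsonSS}.

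\subsection{Cube complexes of arbitrary finite dimension}

\begin{proof}[Proof of Proposition \ref{FCprime}]
Let $H$ be an $\FC'$-subgroup. By Proposition \ref{reduction} we may assume that the ambient group $A_\Gamma$ is of spherical type. Then $H_0:=H\cap CA_\Gamma$ is normal of some finite index $r$ in $H$.

If $H_0\neq1$, it maps onto $\Z$ by Lemma \ref{indicable}. Inducing the resulting action on $\R$ gives a cellular action of $H$ on the standard cubing of $\R^r$, in which some element of $H_0$ is a non-trivial translation. This contradicts property $\FC'$. So $H$ is finite, and it is trivial because $A_\Gamma$ is torsion-free.
\end{proof}

\subsection{Spaces of bounded dimension}

Let $X$ be a complete ${\rm CAT}(0)$ space of covering dimension at most $d$. We need three facts.
\begin{enumerate}
\item[(C1)] A finitely generated abelian group of semi-simple isometries of $X$ preserves an isometrically embedded Euclidean space, possibly a point, and acts on it by translations \cite[Chapter II.7]{BH}.
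\item[(C2)] If two groups of isometries commute and each has a fixed point, then they have a common fixed point \cite{BridsonDim}.
\item[(C3)] Let $S_1,\dots,S_r$ be finite sets of isometries such that $S_i$ commutes with $S_j$ elementwise for $i\ne j$. Suppose that $rk>d$ and that, for each $i$, any at most $k$ elements of $S_i$ have a common fixed point. Then some $S_i$ has a common fixed point.
\end{enumerate}
Statement (C3) is Bridson's Bootstrap Lemma \cite{BridsonDim}. For $r=1$ and $k=d+1$ it is Helly's theorem.

\begin{proof}[Proof of Theorem \ref{dim}]
Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of $\Br_n$, and put $K:=[\Br_n,\Br_n]$. Each step is proved for all actions of $K$ as in the theorem. Its conclusion therefore also holds after conjugation by any element of $\Br_n$.

\bigskip\noindent
{\it Step 1: The element $\sigma_1\sigma_3^{-1}$ has a fixed point.}

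Let $m:=\lfloor n/2\rfloor$ and
$$\Lambda:=K\cap\langle\sigma_1,\sigma_3,\dots,\sigma_{2m-1}\rangle\cong\Z^{m-1}\,.$$
By (C1), the squared translation length on $\Lambda$ extends to a quadratic form on $\Lambda\otimes\R$ of rank at most $d$. Since $d<m-1$, this form has a non-zero radical.

Every permutation of $\sigma_1,\sigma_3,\dots,\sigma_{2m-1}$ is realized by conjugation in $\Br_n$. After multiplying the conjugating braid by a power of $\sigma_1$, we may assume that it lies in $K$. So the form is invariant under the symmetric group on $m$ letters, which acts irreducibly on $\Lambda\otimes\R$. Hence the form is zero, and every element of $\Lambda$ has a fixed point.

\bigskip\noindent
{\it Step 2: The elements $g_i:=\sigma_i\sigma_{n-1}^{-1}$ with $1\le i\le n-3$ have a common fixed point.}

The assignment $\sigma_i\mapsto g_i$ defines a homomorphism $\Br_{n-2}\to K$. By Helly's theorem it suffices to show, for $j\le d+1$, that any $j$ of the $g_i$ have a common fixed point. We use induction on $j$. Each $g_i$ is conjugate in $\Br_n$ to $\sigma_1\sigma_3^{-1}$, so Step 1 covers $j=1$.

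Let $2\le j\le d+1$. If the $j$ indices do not form an interval, then the set splits into two smaller commuting sets, and (C2) applies. Otherwise the corresponding braids involve $j+1$ consecutive strands. Among the first $n-2$ strands we find
$$r:=\Big\lfloor\frac{n-2}{j+1}\Big\rfloor$$
disjoint groups of $j+1$ consecutive strands. They give $r$ pairwise commuting sets of $j$ of the $g_i$, each conjugate in $K$ to the given set.

Recall that $n-2\ge3(d+1)$. If $j=2$, then $r(j-1)=r\ge d+1$. If $3\le j\le d+1$, then
$$r(j-1)\ge (n-2-j)\,\frac{j-1}{j+1}\ge 2(d+1)\cdot\frac12=d+1\,.$$
By the induction hypothesis and (C3) with $k=j-1$, one of the $r$ sets has a common fixed point. So does the given set.

\bigskip\noindent
{\it Step 3: The group $K$ has a fixed point.}

By Lemma \ref{generation}, $K$ is generated by the elements $\sigma_i\sigma_1^{-1}$. Choose at most $d+1$ of them. They involve at most $d+2$ standard generators, and hence at most $2d+4\le n-2$ strands.

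Moving these strands to the left in blocks, we find a braid that conjugates all the standard generators involved into $\{\sigma_1,\dots,\sigma_{n-3}\}$. It conjugates the chosen elements to elements of the form $\sigma_a\sigma_b^{-1}=g_ag_b^{-1}$. By Step 2 the chosen elements have a common fixed point. Helly's theorem finishes the proof.
\end{proof}

\begin{corollary}
If $n\ge3d+5$, then every subgroup of index at most $d$ in $[\Br_n,\Br_n]$ has property $\FA$.
\end{corollary}

\begin{proof}
An action of a subgroup of index $r\le d$ on a tree $T$ induces a cellular action of $[\Br_n,\Br_n]$ on the ${\rm CAT}(0)$ cube complex $T^r$. Theorem \ref{dim} provides a fixed point. Its coordinate at the trivial coset is fixed by the subgroup.
\end{proof}

\end{document}
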